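\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\renewcommand{\qedsymbol}{\textbf{qed}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ab}{\overline{\mathcal{A}}}
\newcommand{\rb}{\overline{\mathbb{R}}_{\mathrm{Bohr}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{A Short Proof of the Non-Almost Periodicity of\\
Parallel Transports in Homogeneous\\ Loop Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

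\begin{abstract}
Brunnemann and Fleischhack showed that parallel transports along short pieces
of a non-straight analytic curve are not almost periodic functions of the
homogeneous isotropic connection. We derive their theorem in a few lines from
one commutator identity. A second short argument removes both the shortness and
the analyticity assumptions, which confirms an expectation of these authors.
The anisotropic statement and the non-embeddability of the configuration space
of loop quantum cosmology into that of loop quantum gravity follow.
\end{abstract}

\section{Introduction}

Loop quantum gravity (LQG) and loop quantum cosmology (LQC) both work with
compactified configuration spaces. In LQG, the space $\A$ of smooth connections
is enlarged to a space $\Ab$ on which every parallel transport is continuous.
In flat isotropic LQC, the connections are the real multiples $cA_\ast$ of a
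single connection, and the $c$-axis is enlarged to its Bohr compactification
$\rb$ \cite{ABL}. The functions that extend continuously to $\rb$ are the
almost periodic ones. Hence the inclusion $c\mapsto cA_\ast$ can extend to the
compactifications only if all parallel transports are almost periodic in $c$.

Brunnemann and Fleischhack \cite{BF} proved that this fails for all
sufficiently short initial pieces of any non-straight analytic curve. They pass
to scalar second-order equations, remove the first-order terms by a
substitution, and obtain an energy that is conserved in the limit
$c\to\infty$. If almost periodicity holds at an accumulating set of curve
parameters, the analyticity of the solutions makes this conservation law exact.
It is then differentiated, and an algebraic elimination leads to a
contradiction. Isolated parameters with almost periodic transport are excluded
there only for spiral arcs. Later, Fleischhack \cite{F} and Brunnemann and
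Koslowski \cite{BK} determined the large-$c$ behaviour of the transports by an
asymptotic analysis of the same second-order equations; see \cite{E} for the
explicit leading term.

In this note we keep the idea of an asymptotically conserved quantity, but need
none of the other steps, nor the asymptotics of the transport. The quantity is
the tangent of the curve $\gamma$, viewed in $\mathfrak{su}(2)$ and transported
back to the starting point. For $c=0$ it is $\dot\gamma(t)$, and for
$c\to\infty$ it tends to $\dot\gamma(0)$. An almost periodic transport comes
back arbitrarily close to its value at $c=0$ for arbitrarily large $c$. So it
forces
\[
\dot\gamma(t)=\dot\gamma(0),
\]
and the theorem follows.

The limit $c\to\infty$ is an instance of the adiabatic theorem of Born and Fock
\cite{BoF} and Kato \cite{K}. We prove it directly, using the commutator
equation familiar from that theory \cite{ASY}, which here has an explicit
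solution. The same limit appears in the geometry of the vortex filament flow:
up to conventions, the transported tangent is the tangent of the associated
family of curves in \cite{CKPP}, and this family straightens out for large
spectral parameter.

\medskip

We proceed as follows. After fixing the notation, we record two identities for
the transport equation, deduce the adiabatic estimate, and prove the theorem of
\cite{BF}. This proof is complete by the end of Section~\ref{sec:main}. We then
use the same estimate to exclude isolated parameters as well, for all curves.
The last two sections reproduce from \cite{BF} the passage to the configuration
spaces and to the anisotropic case. An appendix contains what we need about
almost periodic functions.

\section{Preliminaries}

We work in the trivial $SU(2)$-bundle over $\R^3$ with the homogeneous
isotropic connection
\[
A_\ast=\tau_1\,\dd x+\tau_2\,\dd y+\tau_3\,\dd z,
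\]
where $\tau_j=-\I\sigma_j$ and the $\sigma_j$ are the Pauli matrices. Its
coefficients are constant, so we also read $A_\ast$ as a linear isomorphism
from $\R^3$ to $\mathfrak{su}(2)$.

As in \cite{BF}, curves $\gamma:[0,\ell]\to\R^3$ have unit speed. Unless stated
otherwise, we only require them to be $C^3$. We put
\[
v(t):=A_\ast(\dot\gamma(t)).
\]
For $c\in\R$, the parallel transport $g_c(t)\in SU(2)$ of $cA_\ast$ along
$\gamma|_{[0,t]}$ is the solution of
\begin{equation}\label{eq:transport}
\dot g_c=-c\,v\,g_c,\qquad g_c(0)=\one .
\end{equation}
In particular, $g_0(t)=\one$ for all $t$. Matrices carry the operator norm,
which is unchanged by multiplication with elements of $SU(2)$.

\section{Two Identities for $SU(2)$}

The $\tau_j$ anticommute and have square $-\one$. Therefore
$v^2=-|\dot\gamma|^2\,\one=-\one$, and differentiating gives
$\dot v v=-v\dot v$. For $w:=v\dot v$ we obtain
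\begin{equation}\label{eq:comm}
[v,w]\;=\;v^2\dot v-v\dot v v\;=\;2v^2\dot v\;=\;-2\dot v .
\end{equation}
Moreover, \eqref{eq:transport} implies
$\frac{\dd}{\dd t}g_c^{-1}=c\,g_c^{-1}v$. Hence every differentiable matrix
function $X$ satisfies
\begin{equation}\label{eq:product}
\frac{\dd}{\dd t}\bigl(g_c^{-1}Xg_c\bigr)
 \;=\;g_c^{-1}\bigl(\dot X+c\,[v,X]\bigr)g_c .
\end{equation}

\section{An Adiabatic Invariant}

\begin{definition}
The \textbf{transported tangent} is $u_c(t):=g_c(t)^{-1}\,v(t)\,g_c(t)$.
\end{definition}

\begin{lemma}\label{lem:adiabatic}
As $c\to\infty$, we have $u_c(t)\to v(0)$ uniformly in $t\in[0,\ell]$.
\end{lemma}

\begin{proof}
Let $c>0$ and $X:=v+\frac1{2c}w$. By \eqref{eq:comm},
\[
\dot X+c\,[v,X]\;=\;\dot v+\tfrac1{2c}\dot w+\tfrac12[v,w]
 \;=\;\tfrac1{2c}\dot w .
\]
Integrating \eqref{eq:product} from $0$ to $t$ therefore gives
\[
u_c(t)-v(0)\;=\;\frac1{2c}\Bigl(\int_0^t g_c^{-1}\dot w\,g_c\,\dd s
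   \;-\;g_c^{-1}w\,g_c\Big|_0^t\Bigr).
\]
Since $g_c$ is unitary, the bracket has norm at most
$\ell\norm{\dot w}_\infty+2\norm{w}_\infty$, which depends on neither $c$
nor $t$.
\end{proof}

\begin{remark}
The energy $\mathcal E_a(c,t)$ of \cite{BF} is $\I$ times the lower left entry
of $u_c(t)-v(0)$. Furthermore, $w=A_\ast(\dot\gamma\times\ddot\gamma)$, so $X$
corresponds to the first two terms of the generating series of the filament
flows in \cite{CKPP}.
\end{remark}

\section{Non-Almost Periodicity}\label{sec:main}

We can now prove the main result of \cite{BF} (Theorem~5.1 there).

\begin{theorem}\label{thm:main}
For every analytic curve $\gamma$ not contained in a straight line, there is a
$T>0$ such that none of the functions $c\mapsto g_c(t)$ with $0<t<T$ is almost
periodic.
\end{theorem}

\begin{proof}
Suppose that $c\mapsto g_c(t)$ is almost periodic for some $t$. Directly from
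the definition (see Lemma~\ref{lem:recurrence}), there are $\xi_k\to\infty$
with $g_{\xi_k}(t)\to g_0(t)=\one$. Lemma~\ref{lem:adiabatic} yields
\[
v(0)\;=\;\lim_{k\to\infty}g_{\xi_k}(t)^{-1}\,v(t)\,g_{\xi_k}(t)\;=\;v(t).
\]
So $t$ is a zero of $\dot\gamma-\dot\gamma(0)$. This function is analytic and,
as $\gamma$ is not straight, not identically zero. Hence it has no zero in
$(0,T)$ for some $T>0$.
\end{proof}

\section{Edges of Arbitrary Length}

In the remark following their theorem, Brunnemann and Fleischhack express the
expectation that the restriction $t<T$ is unnecessary. This is true, even
without analyticity. The proof compares $g_\xi$ with $g_{\xi+c}$; it is a
finite-difference form of the Sym formula for the associated family
(cf.\ \cite{CKPP}).

\begin{theorem}\label{thm:all}
Let $0<t\le\ell$. Then $c\mapsto g_c(t)$ is almost periodic iff
$\gamma|_{[0,t]}$ is a straight segment.
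\end{theorem}

\begin{proof}
Along a straight segment, $v$ is constant. Thus
\begin{equation}\label{eq:straight}
g_c(t)=\e^{-ct\,v(0)}\qquad\text{for all }c\in\R,
\end{equation}
and this is periodic in $c$ because $v(0)^2=-\one$.

Conversely, let $c\mapsto g_c(t)$ be almost periodic. We first show that
\eqref{eq:straight} still holds. Fix $c$ and put
$h_\xi(s):=\e^{cs\,v(0)}\,g_\xi(s)^{-1}g_{\xi+c}(s)$. Then $h_\xi(0)=\one$
and, by \eqref{eq:transport},
\[
\dot h_\xi(s)\;=\;c\,\e^{cs\,v(0)}\bigl(v(0)-u_\xi(s)\bigr)\,
   g_\xi(s)^{-1}g_{\xi+c}(s).
\]
The norm of this is $|c|\,\norm{v(0)-u_\xi(s)}$. So Lemma~\ref{lem:adiabatic}
gives $h_\xi(t)\to\one$ as $\xi\to\infty$. Along the sequence of
Lemma~\ref{lem:recurrence}, on the other hand, we have
$g_{\xi_k}(t)\to\one$ and $g_{\xi_k+c}(t)\to g_c(t)$, whence
$h_{\xi_k}(t)\to\e^{ct\,v(0)}g_c(t)$. This proves \eqref{eq:straight}.

Now let $c\to0$. Using \eqref{eq:straight}, then \eqref{eq:transport} and its
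consequence $\norm{g_c(s)-\one}\le|c|s$, we get
\[
t\,v(0)\;=\;\lim_{c\to0}\frac{\one-g_c(t)}{c}
 \;=\;\lim_{c\to0}\int_0^t v\,g_c\,\dd s\;=\;\int_0^t v\,\dd s .
\]
This says that $\gamma(t)-\gamma(0)=t\,\dot\gamma(0)$. The chord of
$\gamma|_{[0,t]}$ thus has the same length $t$ as the arc, so the arc is
straight.
\end{proof}

\begin{remark}
Lemma~\ref{lem:adiabatic}, and with it Theorem~\ref{thm:all}, remains valid if
$\dot\gamma$ is only absolutely continuous. Indeed, $w$ is then integrable.
Given $\varepsilon>0$, choose a $C^1$ matrix function $y$ with
$\int_0^\ell\norm{y-w}\,\dd s\le\varepsilon$, and put $X:=v+\frac1{2c}y$. Then
$\dot X+c[v,X]=\frac12[v,y-w]+\frac1{2c}\dot y$ almost everywhere. As
$\norm v=1$, integration gives
\[
\norm{u_c(t)-v(0)}\;\le\;\varepsilon
  +\tfrac1{2c}\bigl(\ell\norm{\dot y}_\infty+2\norm{y}_\infty\bigr).
\]
Corners cannot be admitted: the transport along a polygon is a product of
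periodic functions of $c$, hence almost periodic.
\end{remark}

\section{Consequence for the Configuration Spaces of LQC and LQG}

The space $\Ab$ consists of the homomorphisms from the groupoid of piecewise
analytic paths to $SU(2)$. Its topology is the coarsest one for which all
evaluations $\pi_\gamma:\Ab\to SU(2)$ are continuous. A smooth connection is
regarded as an element of $\Ab$ by means of its parallel transports.

\begin{corollary}\label{cor:embedding}
No continuous map $\overline\iota:\rb\to\Ab$ satisfies
$\overline\iota(c)=cA_\ast$ for all $c\in\R$.
\end{corollary}

\begin{proof}
Otherwise, for each analytic edge $\gamma$, the function $c\mapsto g_c(\ell)$
would have the continuous extension $\pi_\gamma\circ\overline\iota$ to $\rb$
and would thus be almost periodic. For a short circular arc, this contradicts
Theorem~\ref{thm:main}.
\end{proof}

\section{Anisotropic Case}

For $\vc=(c_1,c_2,c_3)\in\R^3$, let $g_\vc(t)$ denote the parallel transport
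along $\gamma|_{[0,t]}$ of
\[
A_\vc=c_1\tau_1\,\dd x+c_2\tau_2\,\dd y+c_3\tau_3\,\dd z .
\]

\begin{theorem}
If $\gamma|_{[0,t]}$ is not straight, then $\vc\mapsto g_\vc(t)$ is not almost
periodic on $\R^3$. For an analytic curve not contained in a straight line,
this applies to every $0<t\le\ell$.
\end{theorem}

\begin{proof}
A uniform limit of trigonometric polynomials on $\R^3$ restricts to such a
limit on the diagonal. So if $\vc\mapsto g_\vc(t)$ is almost periodic, then so
is $c\mapsto g_{(c,c,c)}(t)=g_c(t)$, and $\gamma|_{[0,t]}$ is straight by
Theorem~\ref{thm:all}. The second assertion follows from the identity theorem.
\end{proof}

The Bohr compactification of $\R^3$ is $(\rb)^3$. By the argument of
Corollary~\ref{cor:embedding}, the map $\vc\mapsto A_\vc$ therefore has no
continuous extension $(\rb)^3\to\Ab$.

\appendix
\section*{Appendix}
\section{Facts on Almost Periodic Functions}

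\begin{definition}
A continuous matrix-valued function $f$ on $\R$ is \textbf{almost periodic} iff
for each $\varepsilon>0$ there is an $L>0$ such that the set
\[
P_\varepsilon:=\bigl\{\xi\in\R \;:\;
   \norm{f(c+\xi)-f(c)}\le\varepsilon\text{ for all }c\in\R\bigr\}
\]
meets every interval of length $L$.
\end{definition}

\begin{lemma}\label{lem:recurrence}
If $f$ is almost periodic, there is a sequence $\xi_k\to\infty$ such that
$f(c+\xi_k)\to f(c)$ for all $c\in\R$.
\end{lemma}

\begin{proof}
Choose $\xi_k\in P_{1/k}$ with $\xi_k>k$.
\end{proof}

This lemma is the only consequence of almost periodicity used in
Theorems~\ref{thm:main} and~\ref{thm:all}. The last two sections also use the
classical characterizations \cite{Bohr,Rudin}. A function on $\R^n$ extends
continuously to the Bohr compactification iff it is a uniform limit of
trigonometric polynomials. For $n=1$, these conditions are equivalent to the
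definition above; for general $n$, they define almost periodicity.

\end{document}
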